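\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title[The damped wave equation with a gradient nonlinearity]
{Global existence for all powers and a discontinuous Fujita exponent for the damped wave equation with a gradient nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35L71; 35B33; 35B40; 35B44}
\keywords{Damped wave equation; gradient nonlinearity; viscous Hamilton--Jacobi equation; Fujita exponent; global existence}

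\begin{document}

\begin{abstract}
We study the equation $u_{tt}-\Delta u+u_t=b|\nabla u|^q$ in $(0,\infty)\times\R^n$, with $b>0$. Linear decay estimates produce global small solutions only for $q>1+\frac1{n+1}$. We prove that there is in fact no critical exponent for existence when $n\le3$: for every $q>1$, small solutions are global and bounded, and their gradient is $O(t^{-1/q})$. No decay of the data is needed. When $q\le1+\frac1{n+1}$, nontrivial integrable data with nonnegative mean give solutions that converge to a positive constant. The proof replaces the maximum principle by an approximate comparison with the viscous Hamilton--Jacobi equation on finitely many time scales. We then add a source $|u|^p$ and determine the global existence range. The Fujita exponent equals $1+\frac2n$ for $q>1+\frac1{n+1}$ and is infinite for $q\le1+\frac1{n+1}$.
\end{abstract}

\maketitle

\section{Introduction}

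This paper deals with the problem
\be\label{P1}
\left\{\begin{array}{ll}
u_{tt}-\Delta u+u_t=b|\nabla u|^q&\mbox{in }(0,\infty)\times\R^n,\\[1mm]
u(0,x)=u_0(x),\quad u_t(0,x)=u_1(x)&\mbox{in }\R^n,
\end{array}\right.
\ee
and with its counterpart with combined nonlinearities
\be\label{P2}
\left\{\begin{array}{ll}
u_{tt}-\Delta u+u_t=|u|^p+b|\nabla u|^q&\mbox{in }(0,\infty)\times\R^n,\\[1mm]
u(0,x)=u_0(x),\quad u_t(0,x)=u_1(x)&\mbox{in }\R^n.
\end{array}\right.
\ee
Here $p,q>1$ and $b>0$. (In \eqref{P1}, the case $b<0$ follows by changing $u$ into $-u$.) We write both equations as $\cL u=f(u)$, where
$$
\cL=\partial_t^2-\Delta+\partial_t,\qquad f(u)=a|u|^p+b|\nabla u|^q,\qquad a\in\{0,1\}.
$$
A \emph{global weak solution} is a function $u$ such that $u$, $\nabla u$ and $f(u)$ are locally integrable in $[0,\infty)\times\R^n$ and
\be\label{weak}
\iint f(u)\psi+\int\bigl((u_0+u_1)\psi(0)-u_0\psi_t(0)\bigr)=\iint u\,(\psi_{tt}-\psi_t-\Delta\psi)
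\ee
for all $\psi\in C_c^\infty([0,\infty)\times\R^n)$.

For the existence results we assume $n\le3$, set $r=\max(2,q)$, and fix $s$ such that
\be\label{hyps}
1<s<\min(q,2),\qquad\mbox{with } s>3/2\ \mbox{ if } q>2.
\ee
Let $\chi\in C_c^\infty(B_2)$ be radial, with $0\le\chi\le1$ and $\chi=1$ on $B_1$. Put $\chi_z=\chi(\cdot-z)$ and $I_k=[k,k+1]$. For $\nu\in\{1,\infty\}$, we define
$$
\begin{aligned}
\|g\|_{H^s_\nu}&=\bigl\|\,\|\chi_zg\|_{H^s}\bigr\|_{L^\nu(dz)},\\
\|g\|_{Y^\nu_k}&=\bigl\|\,\|\chi_zg\|_{L^\infty(I_k;H^s)}+\|\chi_zg\|_{L^r(I_k;L^\infty)}\bigr\|_{L^\nu(dz)},\\
\|g\|_{N^\nu_k}&=\bigl\|\,\|\chi_zg\|_{L^1(I_k;H^s)}+\|\chi_zg\|_{L^\infty(I_k;L^1)}\bigr\|_{L^\nu(dz)}.
\end{aligned}
$$
Thus $H^s_\infty$ is the uniformly local Sobolev space of Kato \cite{Kato}. We use the notation
$$
\partial u=(\nabla u,u_t),\qquad Eu=(u,\nabla u,u_t),\qquad \cE_\nu=\|(u_0,\nabla u_0,u_1)\|_{H^s_\nu},\qquad\jb t=1+t.
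$$
A \emph{strong solution} on $[0,K]$, where $K$ is an integer, is a solution $u\in C([0,K];H^{s+1}_{loc})\cap C^1([0,K];H^s_{loc})$ with $\|Eu\|_{Y_k^\infty}<\infty$ for all $k<K$. Our purpose is to find out for which exponents the small solutions of \eqref{P1} and \eqref{P2} are global. We first review the background of this question.

When $b=0$, problem \eqref{P2} has the same critical exponent $p_F=1+\frac2n$ as the semilinear heat equation. More precisely, by \cite{LZ,TY,Zh}:
\begin{itemize}
\item[$\bullet$] if $1<p\le p_F$ and the data have positive mean, there is no global solution;
\smallskip
\item[$\bullet$] if $p>p_F$ (and $p\le\frac n{n-2}$ for $n\ge3$), small compactly supported data give global solutions.
\end{itemize}
This reflects the heat-like behavior of $\cL$ for large time \cite{Mat,Nar,Nis}. For the nonlinearity $|u_t|^p$, Duong and Dao \cite{DD} recently obtained global small solutions for all $p>1$ in low dimensions; see \cite{DDI} for exterior domains. In that case a perturbation argument is possible, because a time derivative improves the linear decay by a factor $t^{-1}$.

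A space derivative only gains $t^{-1/2}$. For localized data with nonzero mean, the solution of $\cL u=0$ makes $\int|\nabla u|^q\,dx$ of order $t^{-((n+1)q-n)/2}$. The method of decay estimates, which goes back to Matsumura \cite{Mat}, needs this quantity to be integrable in time, that is,
$$
q>q_*:=1+\frac1{n+1}.
$$
This makes $q_*$ the natural candidate for the critical exponent of \eqref{P1}. The case $n=1$ is special. There $(u_x,-u_t)$ solves the relaxation system of Jin and Xin \cite{JX}, which is order preserving for small solutions, and global existence can be derived from the work of Natalini \cite{Nat}. This structure is lost for $n\ge2$. To our knowledge, it was not known for any $n\ge2$ and any $q\in(1,q_*]$ whether all small solutions of \eqref{P1} are global.

The parabolic analogues of \eqref{P1} and \eqref{P2} are much better understood. For the viscous Hamilton--Jacobi equation
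\be\label{HJ}
v_t-\Delta v=|\nabla v|^q,
\ee
data that are bounded together with their first two derivatives give a unique global classical solution, with $v$ and $\nabla v$ bounded \cite{AB,GGK}. If $q\le q_*$, positive solutions have infinite limiting mass \cite{LS} and tend to a positive constant \cite{Gil}. Jleli, Samet and Souplet \cite{JSS} used the latter fact to prove, for $u_t-\Delta u=|u|^p+b|\nabla u|^q$, that:
\begin{itemize}
\item[$\bullet$] all positive solutions blow up if $p\le p_F$ or $q\le q_*$;
\smallskip
\item[$\bullet$] small positive solutions are global if $p>p_F$ and $q>q_*$.
\end{itemize}
Their idea is to separate the two nonlinear terms. The gradient term is handled through \eqref{HJ}: it creates no singularity, but it raises the solution to a positive level on arbitrarily large sets. The source then forces blow-up by Kaplan's argument \cite{Kap}. Both the comparison with \eqref{HJ} and the gradient bounds in \cite{JSS} come from the maximum principle.

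We carry this idea over to \eqref{P1} and \eqref{P2}, where no maximum principle is available, to obtain positive limits and blow-up, respectively, for $q\le q_*$. Our global existence proof for \eqref{P1} also involves \eqref{HJ}. If $\nabla u$ decays almost like $t^{-1/q}$, we show that the low frequency part of $u+u_t$ solves \eqref{HJ} up to an error that is integrable in time. This bounds the solution. The error is too large for a direct gradient estimate. We recover the full rate $t^{-1/q}$ by comparing with exact solutions of \eqref{HJ} on finitely many shrinking time intervals, and this closes a bootstrap argument.

Section~\ref{sec2} contains the main result: for $n\le3$ and every $q>1$, the small solutions of \eqref{P1} are global. We also identify $q_*$ as the threshold for their decay. In Section~\ref{sec3} we determine the Fujita exponent of \eqref{P2}, which is discontinuous at $q=q_*$.

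\section{The study of problem \eqref{P1}}\label{sec2}

In some statements we shall assume that
\be\label{mean}
u_0,u_1\in L^1(\R^n),\qquad(u_0,u_1)\not\equiv(0,0),\qquad\int_{\R^n}(u_0+u_1)\,dx\ge0.
\ee

\begin{thm}\label{T1}
Let $1\le n\le3$, $q>1$, $b>0$, and let $s$ satisfy \eqref{hyps}. There exist $\eps,C>0$ such that the following holds whenever $\cE_\infty\le\eps$.
\begin{itemize}
\item[(i)] Problem \eqref{P1} has a unique global strong solution, and
$$
\|u(t)\|_\infty\le C,\qquad\|\nabla u(t)\|_{H^s_\infty}+\|u_t(t)\|_{H^s_\infty}\le C(1+t)^{-1/q},\qquad t\ge0.
$$
\item[(ii)] If $q<2$, there exists $\ell\in\R$ such that, for every $A>0$,
$$
\lim_{t\to\infty}\ \sup_{|x|\le A\sqrt t}|u(t,x)-\ell|=0.
$$
\item[(iii)] If $q\le q_*$ and \eqref{mean} holds, then $\ell>0$.
\end{itemize}
\end{thm}

\begin{rem}
(i) The theorem covers all data that are small in $H^{s+1}\times H^s$, and also all data that are small in $C^3_b\times C^2_b$. There is no assumption of sign or symmetry in (i) and (ii).
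\smallskip

(ii) The solutions in (iii) are not perturbations of linear solutions, since they do not tend to zero. In contrast, if $q>q_*$ and $\cE_1$ is also small, then $\|u(t)\|_\infty=O(t^{-n/2})$; see Remark~\ref{R3}. Hence $q_*$ is critical for decay, although it is not critical for existence.
\smallskip

(iii) The assumption $n\le3$ serves to control $\nabla u$ in $L^r_tL^\infty_x$ locally, with the limited smoothness allowed by the function $|\cdot|^q$. We do not treat $n\ge4$ or large data.
\end{rem}

The proof requires four propositions. The first two are of a standard nature. We begin with some elementary properties of our norms. By a partition of unity, replacing $\chi$ with $\chi(\cdot/\rho)$, $\rho\ge1$, multiplies them by at most $C\rho^n$. By translation invariance, convolution in $x$ with $\varphi\in L^1$ multiplies them by at most $\|\varphi\|_1$. For $\varphi$ in the Schwartz class,
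\be\label{smooth}
\|\varphi*g\|_\nu\le C\|g\|_{H^s_\nu},\qquad\sup_{t\in I_k}\|\varphi*g(t)\|_\nu\le C\|g\|_{N_k^\nu}.
\ee
If the Fourier transform of $g(t)$ is supported in a fixed ball, Bernstein's inequality and the Sobolev embedding give
\be\label{band}
\|g\|_{Y_k^\infty}\le C\sup_{I_k}\|g\|_\infty,\qquad\|g\|_{Y_k^1}\le C\sup_{I_k}\bigl(\|g\|_1+\|g_t\|_1\bigr).
\ee
Finally, \eqref{hyps} implies $H^s_{loc}\subset L^q_{loc}$ and $H^{s+1}\subset L^\infty$.

\begin{prop}\label{PL}
Let $n\le3$ and $\nu\in\{1,\infty\}$. Let $u$ solve the linear equation $\cL u=f$ with data $(u_0,u_1)$, where $\cE_\nu$ and the norms $\|f\|_{N_k^\nu}$ are finite.
\begin{itemize}
\item[(i)] We have $\|Eu\|_{Y_k^\nu}\le C\|Eu(k)\|_{H^s_\nu}+C\|f\|_{N_k^\nu}$. For $\nu=\infty$, the same estimate holds with $\partial u$ in place of $Eu$ on both sides.
\item[(ii)] There is $\Lambda=\Lambda(n,q,s)\ge1$ with the following property. Let $P$ be the Fourier multiplier with symbol $\chi(\xi/\Lambda)$, and set $U=Pu$, $w=u-U$. Then
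\be\label{high}
\|Ew\|_{Y_k^\nu}\le Ce^{-k/8}\cE_\nu+C\sum_{j=0}^ke^{-(k-j)/8}\|f\|_{N_j^\nu}
\ee
and
\be\label{low}
U(t)=G(t)*P(u_0+u_1)+G_t(t)*Pu_0+\int_0^tG(t-\tau)*Pf(\tau)\,d\tau,
\ee
where the kernel $G$ satisfies $G(0)=0$ and
\be\label{ker}
\|\partial_t^j\nabla^iG(t)\|_\nu\le C_{ij}\jb t^{-j-\frac i2-\frac n2(1-\frac1\nu)},\qquad i,j\ge0.
\ee
\end{itemize}
\end{prop}

\begin{proof}
We first note that
$$
\|e^{\pm it\sqrt{-\Delta}}g\|_{L^r(0,1;L^\infty)}\le C\|g\|_{H^s}.
$$
If $s>n/2$, this is the Sobolev embedding. Otherwise $n=3$ and $r=2$. In that case the Strichartz estimates \cite{KT} and Bernstein's inequality give $\|e^{\pm it\sqrt{-\Delta}}g\|_{L^m(\R;L^\infty)}\le C\lambda^{\frac32-\frac1m}\|g\|_2$ for $2<m<\infty$ and $\hat g$ supported in $B_\lambda$. It suffices to take $m$ close to $2$ and to sum over dyadic frequencies. By Duhamel's formula, the solutions of $\omega_{tt}-\Delta\omega=g$ therefore satisfy
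\be\label{free}
\|E\omega\|_{L^\infty(I_k;H^s)\cap L^r(I_k;L^\infty)}\le C\jb k\|E\omega(0)\|_{H^s}+C\sum_{j=0}^k\jb{k-j}\|g\|_{L^1(I_j;H^s)}.
\ee

(i) We may take $k=0$. By finite speed of propagation, $\chi_zEu$ is unchanged on $I_0$ if the data and $f$ are multiplied by $\chi((\cdot-z)/3)$. For the truncated problem, the energy inequality bounds $u_t$ in $L^\infty(I_0;H^s)$, and we apply \eqref{free} with $g=f-u_t$. Taking the norm in $L^\nu(dz)$ proves the first assertion. For the second one, subtract from $u$ the mean of $u_0$ over $B_6(z)$ before truncating, and use Poincar\'e's inequality.

\smallskip
(ii) The function $\omega=e^{t/2}w$ solves $\omega_{tt}-\Delta\omega=e^{t/2}\bigl((1-P)f+\frac14w\bigr)$. To estimate $\chi_zE\omega$ on $I_k$, we may multiply the source on $I_j$ by $\chi((\cdot-z)/(3+k-j))$, and similarly for the data. The resulting powers of $\jb{k-j}$ are absorbed by $e^{-(k-j)/4}$, so \eqref{free} gives
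$$
\|Ew\|_{Y_k^\nu}\le Ce^{-k/4}\cE_\nu+C\sum_{j=0}^ke^{-(k-j)/4}\bigl(\|f\|_{N_j^\nu}+\|w\|_{Y_j^\nu}\bigr),
$$
with $C$ independent of $\Lambda$. All terms are finite by (i). Next, $w=\sum_m\varphi_m*\partial_mw$, where $\hat\varphi_m=(1-\chi(2\xi/\Lambda))\xi_m/({\rm i}|\xi|^2)$ and $\|\varphi_m\|_1=C/\Lambda$. Hence $\|w\|_{Y_j^\nu}\le C\Lambda^{-1}\|Ew\|_{Y_j^\nu}$. If $\Lambda$ is large, this term can be absorbed in the estimate of $\max_{j\le k}e^{j/8}\|Ew\|_{Y_j^\nu}$, and \eqref{high} follows.

Formula \eqref{low} is Duhamel's formula, with
$$
\hat G(t,\xi)=\chi\Bigl(\frac\xi{2\Lambda}\Bigr)\frac{e^{\lambda_+t}-e^{\lambda_-t}}{\lambda_+-\lambda_-},\qquad\lambda_\pm=-\frac12\pm\sqrt{\frac14-|\xi|^2}.
$$
The quotient is an entire function of $|\xi|^2$, so we need only consider $t\ge1$. The part of $\hat G$ given by $\chi(8\xi)e^{\lambda_+t}/(\lambda_+-\lambda_-)$ involves the smooth function $\lambda_+=-|\xi|^2(1+O(|\xi|^2))$. After the substitution $\xi=\xi'/\sqrt t$, its contribution to the Fourier transform of $\partial_t^j\nabla^iG$ is $t^{-j-i/2}$ times a bounded family of Schwartz functions of $\xi'$. The remaining part of $\hat G$ and its time derivatives decay exponentially in the Schwartz class. This proves \eqref{ker}.
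\end{proof}

\begin{prop}\label{PN}
Let $n\le3$ and $\nu\in\{1,\infty\}$.
\begin{itemize}
\item[(i)] We have
\be\label{nlq}
\||\nabla u|^q\|_{N_k^\nu}\le C\|\nabla u\|_{Y_k^\infty}^{q-1}\|\nabla u\|_{Y_k^\nu},
\ee
and, if $s<p$,
\be\label{nlp}
\||u|^p\|_{N_k^\nu}\le C\bigl(\|u\|_{Y_k^\infty}+\|\nabla u\|_{Y_k^\infty}\bigr)^{p-1}\|u\|_{Y_k^\nu}.
\ee
\item[(ii)] Strong solutions are unique. Moreover, there are $\eps_0>0$ and $C_0\ge1$ with the following property. If $u$ is a strong solution of \eqref{P1} on $[0,k]$, $k\ge0$, and $e_k:=\|\partial u(k)\|_{H^s_\infty}\le\eps_0$, then $u$ extends to $[0,k+1]$ and $\|\partial u\|_{Y_k^\infty}\le C_0e_k$.
\end{itemize}
\end{prop}

\begin{proof}
(i) We use the classical inequality (cf.\ \cite{RS})
\be\label{comp}
\||g|^q\|_{H^s}\le C\|g\|_\infty^{q-1}\|g\|_{H^s}.
\ee
As $g$ is vector valued, we include the argument. Assume $\|g\|_\infty=1$, and let $m=\min(q,2)$ and $\delta_hg=g(\cdot+h)-g$. Then $|\delta_h^2(|g|^q)|\le C(|\delta_h^2g|+|\delta_hg|^m)$. The square of the $\dot H^s$ norm is comparable to $\int\|\delta_h^2\,\cdot\|_2^2|h|^{-n-2s}dh$. Since $s/m<1$, the Littlewood--Paley characterization of $\dot B^{s/m}_{2m,2m}$ gives
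$$
\int\|\delta_hg\|_{2m}^{2m}\,|h|^{-n-2s}\,dh\le C\sum_j2^{2js}\|\Delta_jg\|_{2m}^{2m}\le C\sum_j2^{2js}\|\Delta_jg\|_2^2,
$$
where $\Delta_j$ are the dyadic blocks. This proves \eqref{comp}. Now write $\chi_z|\nabla u|^q=\chi_z|g|^q$ with $g=\chi((\cdot-z)/2)\nabla u$. Then \eqref{nlq} follows from \eqref{comp}, $q-1<r$ and $H^s_{loc}\subset L^q_{loc}$. The proof of \eqref{nlp} is the same, using $H^{s+1}\subset L^\infty$.

\smallskip
(ii) Set $d_k(u,\tilde u)=\sup_z\|\chi_zE(u-\tilde u)\|_{L^\infty(I_k;L^2)}$. If $\|\nabla u\|_{Y_k^\infty}+a\|u\|_{Y_k^\infty}\le\delta$, and likewise for $\tilde u$, then
\be\label{lip}
\sup_z\|\chi_z(f(u)-f(\tilde u))\|_{L^1(I_k;L^2)}\le C(a\delta^{p-1}+\delta^{q-1})\,d_k(u,\tilde u).
\ee
On short subintervals the constant becomes small, because $q-1<r$. Uniqueness then follows from the local energy inequality.

For existence, let $\cT u$ solve $\cL(\cT u)=b|\nabla u|^q$ on $I_k$, with the given data at $t=k$. By Proposition~\ref{PL}(i) and \eqref{nlq},
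$$
\|\partial(\cT u)\|_{Y_k^\infty}\le Ce_k+C\|\partial u\|_{Y_k^\infty}^q.
$$
So, for small $e_k$, $\cT$ preserves the set of functions with the given value at $t=k$ and with $\|\partial u\|_{Y_k^\infty}\le2Ce_k$. This set is complete for $d_k$, by weak lower semicontinuity of the norms, and $\cT$ is a contraction by \eqref{lip}. The fixed point has the required continuity in time, since $f(u)\in L^1(I_k;H^s_{loc})$.
\end{proof}

The next proposition is the main tool. Its first part is a relative version of the Bernstein-type estimates of \cite{BL,GGK}, which correspond to $\tilde v=0$. The second part uses approximation by exact solutions on shrinking scales, in the spirit of Caffarelli's perturbation method \cite{Caf}.

\begin{prop}\label{PH}
Let $n\ge1$ and $q>1$.
\begin{itemize}
\item[(i)] Let $v,\tilde v$ be classical solutions of \eqref{HJ} on $[t_0,t_1]\times\R^n$, bounded together with their gradients. If $|\nabla\tilde v|\le g$ and $\|v(t_0)-\tilde v(t_0)\|_\infty\le d$, with $d>0$, then
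$$
\|\nabla v(t)\|_\infty\le C(q)\Bigl(g+\Bigl(\frac d{t-t_0}\Bigr)^{1/q}\Bigr),\qquad t_0<t\le t_1.
$$
\item[(ii)] Let $\beta>1$ and $M>0$. Let $W\in C^{1,2}([0,T]\times\R^n)$ be bounded together with $\nabla W$, and assume that
$$
\|W(0)\|_\infty\le M,\qquad|\nabla^2W|\le M,\qquad\bigl|W_t-\Delta W-|\nabla W|^q\bigr|\le M\jb t^{-\beta}.
$$
Then $\|W(t)\|_\infty\le C$ and $\|\nabla W(t)\|_\infty\le C\jb t^{-1/q}$ on $[0,T]$, where $C=C(n,q,\beta,M)$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $H(\zeta)=|\zeta|^q$ and $\mathcal P=\partial_t-\Delta-H'(\nabla v)\cdot\nabla$. For $t>t_0$ the drift is bounded and locally H\"older continuous. By Schauder theory, $\mathcal P(e\cdot\nabla v)=0$ holds classically for every unit vector $e$. Also $\mathcal P(v-\tilde v)=-B$, where
$$
B=H(\nabla\tilde v)-H(\nabla v)-H'(\nabla v)\cdot(\nabla\tilde v-\nabla v).
$$
By convexity $B\ge0$, and clearly $B\ge(q-1)|\nabla v|^q-qg|\nabla v|^{q-1}$. Let $\Gamma>\frac{2q}{q-1}g$ and $A=\frac2{q-1}\Gamma^{1-q}$. Wherever $|\nabla v|\ge\Gamma$, we have $AB\ge\Gamma^{1-q}|\nabla v|^q\ge|\nabla v|$. Consequently, the bounded function
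$$
Z=(t-t_0)(e\cdot\nabla v-\Gamma)+A(v-\tilde v)
$$
satisfies $\mathcal PZ=e\cdot\nabla v-\Gamma-AB\le0$ everywhere. The maximum principle gives $Z\le Ad$, and also $|v-\tilde v|\le d$. Therefore
$$
|\nabla v(t,x)|\le\Gamma+\frac{4d}{(q-1)\Gamma^{q-1}(t-t_0)}.
$$
For given $t$, it remains to choose $\Gamma=\frac{2q}{q-1}g+(d/(t-t_0))^{1/q}$.

\smallskip
(ii) If $v$ is a solution of \eqref{HJ} as in (i), then $W-v$ solves a linear parabolic equation with bounded drift. Hence
\be\label{cmp}
\|(W-v)(t)\|_\infty\le\|(W-v)(t_0)\|_\infty+M\int_{t_0}^t\jb\tau^{-\beta}\,d\tau,\qquad t\ge t_0.
\ee
Taking $v=0$ gives $|W|\le C$, and then $|\nabla W|\le C$ by interpolation. Put $\sigma=\beta-1$. It is now enough to consider a fixed $t\in[2^{1/\sigma},T]$. Define
$$
\tau_j=\tfrac12t^{1-j\sigma},\qquad t_j=t-\tau_j,\qquad j\ge0,
$$
so that $t_j\ge t/2$ and $t_{j+1}-t_j\ge\tau_j/2$. Let $v_j$ solve \eqref{HJ} on $[t_j,t]$ with $v_j(t_j)=W(t_j)$. By \eqref{cmp},
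\be\label{close}
|W-v_j|\le Ct^{-\beta}\tau_j=Ct^{-1}\tau_{j+1}\quad\mbox{on }[t_{j+1},t]\times\R^n.
\ee
If we set $v_{-1}=0$, the bound $|W-v_j|\le Ct^{-1}\tau_{j+1}$ also holds for $j=-1$. Thus
$$
\|v_j(t_j)-v_{j-1}(t_j)\|_\infty\le Ct^{-1}\tau_j,\qquad j\ge0.
$$
Let $g_j$ be the supremum of $|\nabla v_j|$ on $[t_{j+1},t]\times\R^n$, so that $g_{-1}=0$. Assertion (i), applied to $v_j$ and $v_{j-1}$ on $[t_j,t]$, yields
$$
g_j\le Cg_{j-1}+Ct^{-1/q},\qquad j\ge0.
$$
Fix an integer $N$, depending only on $\beta$, with $(N+1)\sigma\ge2$. Then $g_N\le Ct^{-1/q}$, and \eqref{close} gives $\|W(t)-v_N(t)\|_\infty\le Ct^{-2}$. For a unit vector $e$ and $h=1/t$, Taylor's formula now shows that
$$
|e\cdot\nabla W(t,x)|\le\frac{|W(t,x+he)-W(t,x)|}h+Mh\le g_N+Ct^{-1}\le Ct^{-1/q}.\qedhere
$$
\end{proof}

The last proposition replaces the lower bound on expanding sets that \cite{JSS} obtains by comparison. We use the test function method \cite{MP}, with a weight that spreads out while keeping its mass. Let $p',q'$ be the conjugate exponents, and fix an integer $\kappa\ge\max(2p',q')$ (take $p=2$ if $a=0$). Let $\eta,h$ be smooth functions on $[0,\infty)$, equal to $1$ on $[0,1]$, such that $0\le\eta\le1$, $h$ is nondecreasing, and $\eta(\tau)=0$, $h(\tau)=\sqrt\tau$ for $\tau\ge2$. For $R\ge1$ and $T\ge R^2$, set
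$$
\rho(t)=R\,h\Bigl(\frac t{R^2}\Bigr),\qquad\Psi(t,x)=\Bigl(\frac R{\rho(t)}\Bigr)^n\chi^\kappa\Bigl(\frac x{\rho(t)}\Bigr),\qquad\theta(t)=\eta^\kappa\Bigl(\frac tT\Bigr).
$$
Note that $\int\Psi(t,x)\,dx=R^n\int\chi^\kappa$ does not depend on $t$.

\begin{prop}\label{PP}
Let $n\ge1$, $1<q\le q_*$ and $a\in\{0,1\}$. Assume \eqref{mean}, and let $u$ be a global weak solution of $\cL u=f(u)$. Then there exist $R\ge1$ and $c>0$ such that
\be\label{lift}
c+a\iint|u|^p\theta\Psi\le\int_T^{2T}(\theta''-\theta')\Bigl(\int u\Psi\,dx\Bigr)dt\qquad\mbox{for all }T\ge R^2.
\ee
\end{prop}

\begin{proof}
We first observe that $\nabla u\not\equiv0$. Otherwise $u$ depends only on $t$. Using \eqref{weak} with $\psi=\phi(t)g(x)$ and $\int g=0$, we then find that $u_0$ and $u_1$ are constant, which contradicts \eqref{mean}.

Let $\psi=\theta\Psi$ and $V=\frac{\rho'}\rho x\Psi$. Since $\Psi_t=-{\rm div}\,V$, we have
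$$
\psi_{tt}-\psi_t-\Delta\psi=(\theta''-\theta')\Psi-{\rm div}\,J,\qquad J=2\theta'V+\theta(V_t-V+\nabla\Psi).
$$
On $Q_R=[0,R^2]\times B_R$ we have $\psi=1$ and $J=0$. From $|\rho'|\le C\rho^{-1}$ and $|\rho''|\le C\rho^{-3}$, we get
$$
|J|\le C\rho^{-1}(R/\rho)^n\bigl(\eta(t/T)\chi(x/\rho)\bigr)^{\kappa-1}.
$$
The condition $q\le q_*$ means that $q'\ge n+2$. As $\rho^2$ is comparable to $R^2+t$, it follows that
$$
\iint_{\{\psi>0\}}|J|^{q'}\psi^{1-q'}\le CR^n\int_0^\infty\rho^{-q'}\,dt\le CR^{n+2-q'}\le C,
$$
with $C$ independent of $R$ and $T$. Set
$$
M_R=\int(u_0+u_1)\chi^\kappa(x/R)\,dx,\qquad A_R=\iint_{Q_R}|\nabla u|^q,\qquad X=\iint_{Q_R^c}|\nabla u|^q\psi.
$$
By \eqref{weak} and H\"older's inequality for $\iint\nabla u\cdot J$, the right-hand side of \eqref{lift} is at least
$$
a\iint|u|^p\psi+\bigl[M_R+bA_R+bX-CX^{1/q}\bigr].
$$
As $R\to\infty$, $M_R$ has a nonnegative limit and $A_R\to A_\infty\in(0,\infty]$. If $A_\infty=\infty$, the bracket tends to infinity uniformly in $T$, because $bX-CX^{1/q}$ is bounded below. If $A_\infty<\infty$, then $X\le A_\infty-A_R\to0$ uniformly in $T$. In both cases, for some large $R$, the bracket is bounded below by a positive constant independent of $T$.
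\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Replacing $u$ by $b^{1/(q-1)}u$, we may assume $b=1$.

(i) Fix $\gamma\in(1/q,1)$. Then choose $\alpha<1/q$ so close to $1/q$ that
$$
\alpha q>\gamma\qquad\mbox{and}\qquad\beta:=\alpha(q-1)+\gamma>1.
$$
Note that $\beta<1+\alpha q<2$. Write $m_k=\|\partial u\|_{Y_k^\infty}$. Suppose that $\cE_\infty\le1$ and that $u$ is a strong solution on $[0,K+1]$ with
\be\label{boot}
m_k\le\jb k^{-\alpha},\qquad0\le k\le K.
\ee
We claim that there is $C_1$, independent of $K$ and $u$, such that
\be\label{gain}
m_k\le C_1\jb k^{-1/q},\qquad0\le k\le K.
\ee
All constants below are likewise independent of $K$ and $u$.

\smallskip
\emph{Step 1. Linear estimates.} Let $f=|\nabla u|^q$, let $U,w$ be as in Proposition~\ref{PL}, and set
$$
W=U+U_t.
$$
By \eqref{nlq} and \eqref{boot}, we have $\|f\|_{N_k^\infty}\le C\jb k^{-\alpha q}$. So \eqref{high} gives
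\be\label{s1}
\|Ew\|_{Y_k^\infty}\le C\jb k^{-\gamma}.
\ee
By \eqref{smooth}, $\|Pf(t)\|_\infty\le C\jb t^{-\alpha q}$. Hence \eqref{low} and \eqref{ker} give
\be\label{s2}
\|U_t(t)\|_\infty+\|\nabla^2U(t)\|_\infty\le C\jb t^{-1}+C\int_0^t\jb{t-\tau}^{-1}\jb\tau^{-\alpha q}\,d\tau\le C\jb t^{-\gamma}.
\ee
By Bernstein's inequality, $\nabla U_t$ and $\nabla^2U_t$ obey the same bound. In particular $|\nabla^2W|\le C$. Using \eqref{smooth} and \eqref{boot}, we also have $|\nabla W|\le C\jb t^{-\alpha}$ and $\|W(0)\|_\infty\le C$.

\smallskip
\emph{Step 2. The equation for $W$.} Fix $(t,x)$ and let $\zeta=\nabla W(t,x)$. We have
$$
\nabla u(t,y)-\zeta=\nabla w(t,y)+\bigl(\nabla U(t,y)-\nabla U(t,x)\bigr)-\nabla U_t(t,x).
$$
By Step 1, the norm of this function of $y$ in $L^q(B_1(z))$ is at most $C(1+|z-x|)\jb t^{-\gamma}$. The norm of $|\nabla u(t)|+|\zeta|$ in the same space is at most $C\jb t^{-\alpha}$. H\"older's inequality therefore yields
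$$
\int_{B_1(z)}\bigl|f(t,y)-|\zeta|^q\bigr|\,dy\le C(1+|z-x|)\jb t^{-\beta}.
$$
The kernel of $P$ is a Schwartz function with integral $1$, and its gradient has integral $0$. Summing over unit balls, we deduce that
\be\label{s3}
\bigl|Pf-|\nabla W|^q\bigr|+|\nabla Pf|\le C\jb t^{-\beta}.
\ee
Next we apply $\Delta\partial_t$ to \eqref{low}. For $\tau>t/2$, we put one space derivative on $Pf$. By \eqref{ker} and \eqref{s3},
$$
\|\Delta U_t(t)\|_\infty\le C\jb t^{-2}+C\int_0^{t/2}\jb{t-\tau}^{-2}\jb\tau^{-\alpha q}\,d\tau+C\int_{t/2}^t\jb{t-\tau}^{-3/2}\jb\tau^{-\beta}\,d\tau\le C\jb t^{-\beta}.
$$
Since $\cL U=Pf$, we have $W_t-\Delta W=Pf-\Delta U_t$. Thus
\be\label{s4}
W_t-\Delta W=|\nabla W|^q+F,\qquad|F|\le C\jb t^{-\beta}.
\ee
Moreover $W$ is bounded on $[0,K+1]\times\R^n$ and belongs to $C^{1,2}$, because $f$ is continuous in time with values in $L^1_{loc}$ and is bounded in $L^1(B_1(z))$ uniformly in $z$.

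\smallskip
\emph{Step 3. Conclusion of the bootstrap.} Proposition~\ref{PH}(ii) applies to $W$ and gives
\be\label{s5}
|W|\le C,\qquad|\nabla W|\le C\jb t^{-1/q}.
\ee
We have $\nabla u=\nabla W-\nabla U_t+\nabla w$ and $u_t=U_t+w_t$. Since $\gamma>1/q$, the claim \eqref{gain} follows from \eqref{band}, \eqref{s1}, \eqref{s2} and \eqref{s5}. The same estimates and $H^{s+1}\subset L^\infty$ show that
\be\label{s6}
\|u(t)-W(t)\|_\infty\le C\jb t^{-\gamma}.
\ee

As $\alpha<1/q$, there is an integer $K_0$ such that
$$
C_1\jb K^{-1/q}\le\eps_0\qquad\mbox{and}\qquad C_0C_1\jb K^{-1/q}\le\jb{K+1}^{-\alpha}\qquad\mbox{for all }K\ge K_0.
$$
If $\eps$ is small enough, repeated use of Proposition~\ref{PN}(ii) gives a solution on $[0,K_0+1]$ with $m_k\le C_0^{k+1}\eps$, so \eqref{boot} holds for $K=K_0$. If \eqref{boot} holds for some $K\ge K_0$, then $e_{K+1}\le m_K\le C_1\jb K^{-1/q}$ by \eqref{gain}. By Proposition~\ref{PN}(ii), the solution extends to $[0,K+2]$ and \eqref{boot} holds for $K+1$. By induction, $u$ is global, and \eqref{gain}--\eqref{s6} hold for all times. This proves (i).

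\smallskip
(ii) By \eqref{s6}, it suffices to consider $W$. For $t\ge1$, let $y(t)=e^{t\Delta}W(t)$. From \eqref{s4} and \eqref{s5}, we obtain $|y-W|\le Ct^{\frac12-\frac1q}$ and
$$
y_t=e^{t\Delta}\bigl(2\Delta W+|\nabla W|^q+F\bigr)\ge-Ct^{-\frac12-\frac1q}-Ct^{-\beta}.
$$
Since $q<2$, the right-hand side is integrable. Hence
$$
W(t,x_0)\ge W(\tau,x_0)-\delta(\tau),\qquad t\ge\tau\ge1,\quad x_0\in\R^n,
$$
where $\delta(\tau)\to0$ as $\tau\to\infty$. Also $|W(t,x)-W(t,x_0)|\le C(A\sqrt t+|x_0|)t^{-1/q}$ for $|x|\le A\sqrt t$. Therefore
$$
\liminf_{t\to\infty}\ \inf_{|x|\le A\sqrt t}W(t,x)\ge\sup_{x_0}W(\tau,x_0)-\delta(\tau),\qquad\tau\ge1.
$$
Letting $\tau\to\infty$, we obtain the assertion with $\ell=\limsup_{t\to\infty}\sup_xW(t,x)$.

\smallskip
(iii) We apply Proposition~\ref{PP} with $a=0$. For large $t$, $\Psi(t)$ is supported in $\{|x|\le2\sqrt t\}$. Since $q_*<2$, assertion (ii) gives $\int u\Psi\,dx\to\ell R^n\int\chi^\kappa$. The function $\theta''-\theta'$ has integral $1$ and is bounded in $L^1$ uniformly in $T$. Letting $T\to\infty$ in \eqref{lift}, we get $\ell R^n\int\chi^\kappa\ge c>0$.
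\end{proof}

\section{The study of problem \eqref{P2}}\label{sec3}

We now turn to the effect of the source $|u|^p$.

\begin{thm}\label{T2}
Let $p,q>1$ and $b>0$.
\begin{itemize}
\item[(i)] Let $n\ge1$ and assume that
$$
p\le p_F\quad\mbox{or}\quad q\le q_*.
$$
If the data satisfy \eqref{mean}, then problem \eqref{P2} has no global weak solution.
\item[(ii)] Let $1\le n\le3$ and assume that
$$
p>p_F\quad\mbox{and}\quad q>q_*.
$$
Let $s<p$ satisfy \eqref{hyps}. If $\cE_1+\cE_\infty$ is small enough, then problem \eqref{P2} has a unique global strong solution, and $\|u(t)\|_\infty\le C(1+t)^{-n/2}$.
\end{itemize}
\end{thm}

\begin{rem}\label{R3}
(i) For $n\le3$ the two cases are complementary. The Fujita exponent of \eqref{P2} is therefore $p_F$ for $q>q_*$ and $\infty$ for $q\le q_*$, as in the parabolic problem of \cite{JSS}. In the range $p>p_F$, $q\le q_*$, each nonlinearity taken alone gives global solutions for small localized data (by Theorem~\ref{T1} for the gradient term), but their sum does not.
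\smallskip

(ii) The new part of Theorem~\ref{T2} is the case $q\le q_*$. The case $p\le p_F$ is the argument of \cite{MP,Zh}. Assertion (ii) is an application of linear decay estimates, included to show sharpness. Its proof also applies to \eqref{P1} when $q>q_*$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) Suppose that $u$ is a global weak solution. First let $q\le q_*$, and take $R,c$ from Proposition~\ref{PP}. We have $|\theta''-\theta'|\le CT^{-1}\eta^{\kappa-2}(t/T)$ and $\kappa\ge2p'$. By Young's inequality, the right-hand side of \eqref{lift} is at most
$$
\iint|u|^p\theta\Psi+CT^{-p'}\int_T^{2T}\!\!\int\Psi\,dx\,dt=\iint|u|^p\theta\Psi+CR^nT^{1-p'}.
$$
Thus $c\le CR^nT^{1-p'}$ for all $T\ge R^2$, which is impossible.

Now let $p\le p_F$, that is, $2p'\ge n+2$. Take $\psi=\eta^\kappa(t/R^2)\chi^\kappa(x/R)$ in \eqref{weak}. The function $\psi_{tt}-\psi_t-\Delta\psi$ vanishes on $Q_R$ and is bounded in absolute value by $CR^{-2}\psi^{1/p}$. With $M_R$ as above and $X=\iint_{Q_R^c}|u|^p\psi$, we get
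$$
M_R+\iint_{Q_R}|u|^p+X\le CR^{\frac{n+2}{p'}-2}X^{1/p}\le CX^{1/p}.
$$
This first shows that $\iint|u|^p<\infty$. Then $X\to0$ as $R\to\infty$, and so $u\equiv0$. By \eqref{weak} the data vanish, contrary to \eqref{mean}.

\smallskip
(ii) Let $\cE=\cE_1+\cE_\infty$ and $m=\min(p,q)$. Our assumptions mean that
$$
\mu:=\min\Bigl\{\frac{n(p-1)}2,\ \frac{(n+1)(q-1)+1}2\Bigr\}>1.
$$
Put $n_1=0$ and $n_\infty=n/2$, and define
$$
\|u\|_*=\sup_{k\ge0}\Bigl\{\|u_t\|_{Y_k^\infty}+\sum_{\nu\in\{1,\infty\}}\jb k^{n_\nu}\bigl(\|u\|_{Y_k^\nu}+\jb k^{1/2}\|\nabla u\|_{Y_k^\nu}\bigr)\Bigr\}.
$$
For $\|u\|_*\le\delta\le1$, let $\cT u$ be the solution of $\cL(\cT u)=f(u)$ with data $(u_0,u_1)$. We decompose $\cT u=U+w$ as in Proposition~\ref{PL}. By \eqref{nlq} and \eqref{nlp},
$$
\|f(u)\|_{N_k^\nu}\le C\delta^m\jb k^{-\mu-n_\nu},\qquad\nu\in\{1,\infty\}.
$$
Hence \eqref{high} gives $\|w\|_*\le C(\cE+\delta^m)$. In \eqref{low}, we estimate the kernel in $L^\nu$ and $Pf$ in $L^1$ for $\tau<t/2$, and conversely for $\tau>t/2$. For $i,j\in\{0,1\}$, this gives
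$$
\begin{aligned}
\|\partial_t^j\nabla^iU(t)\|_\nu&\le C\jb t^{-\frac i2-n_\nu}\Bigl(\cE+\delta^m\int_0^{t/2}\jb\tau^{-\mu}\,d\tau\Bigr)+C\delta^m\jb t^{-\mu-n_\nu}\int_{t/2}^t\jb{t-\tau}^{-\frac i2}\,d\tau\\
&\le C(\cE+\delta^m)\jb t^{-\frac i2-n_\nu}.
\end{aligned}
$$
In view of \eqref{band}, we conclude that $\|\cT u\|_*\le C_2(\cE+\delta^m)$. If $\cE$ is small and $\delta=2C_2\cE$, then $\cT$ maps the ball $\{\|u\|_*\le\delta\}$ into itself. For $u,\tilde u$ in this ball, the local energy inequality and \eqref{lip} yield
$$
d_k(\cT u,\cT\tilde u)\le C_3\,d_{k-1}(\cT u,\cT\tilde u)+C_3\delta^{m-1}d_k(u,\tilde u),\qquad k\ge0,
$$
where $C_3\ge1$ and $d_{-1}=0$. So, for small $\cE$, $\cT$ is a contraction for the distance $\sup_k(2C_3)^{-k}d_k$, for which the ball is complete. Its fixed point is a global strong solution. The decay estimate follows from $\|u\|_*\le\delta$ and $H^{s+1}\subset L^\infty$, and uniqueness from Proposition~\ref{PN}(ii).
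\end{proof}

\end{document}
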